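\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{scenario}{Scenario}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}[1]{\mathbb{E}\{#1\}}
\newcommand{\pr}[1]{\mathbb{P}\{#1\}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}{\xrightarrow{\;d\;}}

\begin{document}

\title{A Short Proof of the Heavy-Traffic Trichotomy\\ for Queues with Random Back-Offs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the M/G/1 queue whose server may back off after each departure, according to rules that depend on the queue length. Bouman, Borst, Boxma and van Leeuwaarden showed that the scaled queue length has an exponential, gamma or degenerate heavy-traffic limit, depending on how quickly the back-offs fade as the queue grows. We derive all three limits from one transform identity. The first two follow from a single linear differential equation, and the third from the inequalities of H\"older and Jensen. No explicit stationary distribution or stochastic comparison is needed. For vacations whose law varies with the load, the original proof tacitly uses an integrability condition. We make it explicit, and determine exactly when the first two limits hold.
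\end{abstract}

\section{Introduction}

We study a single-server queue in which a departure that leaves $i$ customers behind triggers a vacation with probability $\psi(i)$. The length of the vacation may depend on the queue length too, for instance through an activation rate $f(i)$. The model describes one node of a wireless random-access network, and the vacations are its back-off periods.

Bouman, Borst, Boxma and van Leeuwaarden \cite{BBBL} found three kinds of behavior as the load $\rho$ approaches one. If $\psi(i)/f(i)$ decays faster than $1/i$, the queue length multiplied by $1-\rho$ has the exponential limit of the ordinary M/G/1 queue. If the ratio is of order $1/i$, the limit is a gamma distribution. If it is of order $i^{-\alpha}$ with $0<\alpha<1$, the queue length concentrates around a mean of order $(1-\rho)^{-1/\alpha}$. This trichotomy is the content of \cite[Theorems 5.1--5.4]{BBBL}. Its proof computes the stationary generating function for three particular rules and expands each formula in heavy traffic. It reaches the other rules through two sample-path couplings, auxiliary comparison systems and a quantitative analysis of near-equality in Jensen's inequality.

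We give a proof that treats the rules together. They enter through the mean number $m(i)$ of customers who arrive between a departure leaving $i$ customers and the start of the next service. The stationarity equation compares the transform of the queue length with the same transform weighted by $m$. If $i\,m(i)$ converges, differentiating the weighted transform cancels the weight, and we obtain a differential equation that covers the first two regimes. In the third regime, the same equation shows that any limit $Y^*$ of the scaled queue length has $\E{Y^*}\le1$ and $\E{(Y^*)^{-\alpha}}\le 1$. This forces $Y^*=1$.

One hypothesis needs care. Theorems 5.1 and 5.3 of \cite{BBBL} let the vacation law vary with $\rho$, and their proofs use an integrability property that the listed assumptions do not imply. Read literally, the two statements admit a counterexample. Our proof covers every instance in which they are true, and it covers Theorems 5.2 and 5.4 of \cite{BBBL} as stated.

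The tools are classical. The stationarity equation is due to Harris and Marchal \cite{HM}, and is also the starting point of \cite{BBBL}. The weighted transform and an exact differential equation for it appear in \cite[Theorem 3.3]{BBBL} for $\psi(i)=1/(i+1)$. The idea of deducing concentration from Jensen's inequality comes from that paper as well. Gamma limits for the stationary laws of near-critical Markov chains go back to Borovkov, Fayolle and Korshunov \cite{BFK}, whose conditions involve moments of order up to $2+\gamma$; see also \cite{Kor}. Expanding the stationarity equation without solving it is the transform method of \cite{HLM}, and \cite{VJHM} surveys its variants, including those that lead to differential equations. Our formula for the mean is a version of Kingman's second-moment argument \cite{King}. Related heavy-traffic results are given in \cite{KMS} for state-dependent speeds and in \cite{CBMSW} for several interfering nodes. The contribution here is the short common derivation, which uses none of the limit theorems in these papers.

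The paper has the following structure. Section~\ref{model} describes the model, and Section~\ref{exact} derives the transform identity and its first consequences. Section~\ref{HT} proves the trichotomy for the queue length and the delay, and Section~\ref{concl} concludes. Appendix~\ref{app}, which the proof does not use, shows that our integrability condition is necessary.

\section{Model description}\label{model}

Customers arrive at a single server according to a Poisson process of rate $\lambda$. The service times are independent copies of a random variable $B$ with $\E{B}>0$, $\E{B^2}<\infty$ and Laplace--Stieltjes transform $\tilde B$. Put
\[
\rho=\lambda\E{B},\qquad \eps=1-\rho,\qquad \upsilon=\frac{\E{B^2}}{2\E{B}^2}.
\]
A departure that leaves $i$ customers is followed by a vacation with probability $\psi(i)$. The number of arrivals during that vacation is $X_i$, with $\E{X_i^2}<\infty$. Vacations do not anticipate future arrivals or service times. An empty system is never served, so $\psi(0)=1$ and $X_0\ge1$.

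We let $\rho\uparrow1$ by increasing $\lambda$, with $B$ and $\psi$ fixed. All statements concern $\rho$ sufficiently close to one, and limits are taken as $\rho\uparrow1$ unless we say otherwise. We write $\Gamma(k,b)$ for the gamma law with transform $(1+s/b)^{-k}$, and $\mathrm{Exp}(b)=\Gamma(1,b)$.

The trichotomy concerns three vacation disciplines. They correspond to Example~3.2, Scenario~2 and Scenario~3 of \cite{BBBL}, respectively.

\begin{scenario}\label{s1}
A vacation lasts for an independent time $V$ with a fixed law, where $\E{V}>0$ and $\E{V^2}<\infty$. It is repeated as long as the system is empty. Thus $X_i$ is the number of arrivals during $V$ for $i\ge1$, and $X_0$ is that number conditioned to be positive. Put $x^*=\E{V}/\E{B}$.
\end{scenario}

\begin{scenario}\label{s2}
Here $\psi\equiv1$, and a vacation ends at rate $f(j)$ while $j$ customers are present. The function $f$ is fixed and nondecreasing, with $f(0)=0<f(1)$. Thus
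\begin{equation}\label{tail}
\pr{X_i\ge k}=\prod_{j=i}^{i+k-1}\frac{\lambda}{\lambda+f(j)},\qquad k\ge1.
\end{equation}
\end{scenario}

\begin{scenario}\label{s3}
All $X_i$ with $i\ge1$ have the law of one variable $X$. The laws of $X$ and $X_0$ may depend on $\rho$. Their means have finite limits, and we put $x^*=\lim\E{X}$. In addition,
\begin{equation}\label{res}
\E{W\min(1,\eps W)}=o(\E{W})\qquad\text{for }W=X\text{ and }W=X_0 .
\end{equation}
\end{scenario}

Condition \eqref{res} holds, for example, if $X$ and $X_0$ converge in law and in first moment to limits with positive mean, since they are then uniformly integrable. It is the property used tacitly in \cite{BBBL}, as we explain in Appendix~\ref{app}.

\section{Exact analysis}\label{exact}

Let $Z_n$ be the number of customers left behind by the $n$-th departure. Let $D_n$ count the arrivals between that departure and the start of the next service, and let $A_n$ count the arrivals during that service. Then
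\begin{equation}\label{rec}
Z_{n+1}=Z_n+D_n+A_n-1 .
\end{equation}
Given $Z_n=i$, the variable $D_n$ has the law of $X_i$ with probability $\psi(i)$ and is zero otherwise. The variable $A_n$ is independent of $(Z_n,D_n)$ and has mean $\rho$. So $(Z_n)$ is a Markov chain with drift $m(i)-\eps$ in state $i$, where
\[
m(i)=\psi(i)\E{X_i}.
\]
We work under the following assumption, and return to the three scenarios in Theorem~\ref{tri}.
\begin{itemize}
\item[(A)] The function $m$ is bounded uniformly in $i$ and $\rho$. There are constants $\alpha\in(0,1]$ and $c\ge0$ such that $i^\alpha m(i)\to c$ as $i\to\infty$ and $\rho\uparrow1$ jointly.
\end{itemize}
Under (A), $i^\alpha m(i)$ is also uniformly bounded, so $m(i)\to0$ as $i\to\infty$ for fixed $\rho$.

Since $A_n$ takes every nonnegative integer value, the chain has a single closed class, which is aperiodic. An irreducible aperiodic chain on the nonnegative integers is ergodic if its drift is finite and has a negative upper limit \cite{Pakes}. Hence $(Z_n)$ has a unique stationary law. By level crossing and the fact that Poisson arrivals see time averages \cite{Wolff}, this is also the law of the time-stationary queue length $L$. We therefore write $(L,D,A)$ for a stationary version of $(Z_n,D_n,A_n)$. Note that $\E{D\mid L}=m(L)$.

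\begin{lemma}\label{identity}
For $\theta>0$,
\begin{equation}\label{key}
\bigl(\eps+\theta u(\theta)\bigr)\E{\e^{-\theta L}}=\E{m(L)\e^{-\theta L}}-R(\theta),
\end{equation}
where $u(\theta)\to\upsilon$ as $\theta\downarrow0$ and $\rho\uparrow1$ jointly, and $0\le R(\theta)\le\E{D\min(1,\theta D)}$.
\end{lemma}

\begin{proof}
Put $z=1-\e^{-\theta}$, so that $\E{\e^{-\theta A}}=\tilde B(\lambda z)$. By \eqref{rec} and stationarity, $(1-z)\E{\e^{-\theta L}}=\tilde B(\lambda z)\E{\e^{-\theta(L+D)}}$. Equivalently,
\begin{equation}\label{stat}
\frac{\tilde B(\lambda z)-1+z}{\tilde B(\lambda z)}\,\E{\e^{-\theta L}}=\E{\e^{-\theta L}(1-\e^{-\theta D})}.
\end{equation}
Define $u(\theta)$ by writing the fraction as $\eps\theta+\theta^2u(\theta)$. As $\theta\downarrow0$ we have, uniformly in $\rho$,
\[
\tilde B(\lambda z)-1+z=z\bigl(\eps+\rho^2\upsilon z+o(z)\bigr),\qquad z/\tilde B(\lambda z)=\theta+O(\theta^2).
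\]
Hence $u(\theta)=\rho^2\upsilon+O(\eps)+o(1)$, which tends to $\upsilon$. Dividing \eqref{stat} by $\theta$ gives \eqref{key} with
\begin{equation}\label{R}
R(\theta)=\theta^{-1}\E{\e^{-\theta L}(\theta D-1+\e^{-\theta D})}.
\end{equation}
The bounds on $R$ follow from $0\le x-1+\e^{-x}\le x\min(1,x)$ for $x\ge0$.
\end{proof}

\begin{lemma}\label{conseq}
\begin{itemize}
\item[\rm(i)] $\E{D}=\E{m(L)}=\eps$.
\item[\rm(ii)] $L\to\infty$ in probability, and $\E{|L^\alpha m(L)-c|^p}\to0$ for every $p>0$.
\item[\rm(iii)] If $\E{D^2}<\infty$, then $\E{L}<\infty$ and $\eps\E{L}=\E{L\,m(L)}+\upsilon+o(1)+O(\E{D^2})$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Fix $\rho$ and let $\theta\downarrow0$ in \eqref{key}. Since $m$ is bounded, dominated convergence applies to all the expectations, and $R(\theta)\to0$.

(ii) Fix $\theta>0$ so small that $u(\theta)\ge\upsilon/2$ for all $\rho$ near one. Then \eqref{key} and (i) give $\E{\e^{-\theta L}}\le2\eps/(\theta\upsilon)\to0$, so $L\to\infty$ in probability. By (A), the uniformly bounded variable $L^\alpha m(L)$ then tends to $c$ in probability.

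(iii) Subtract \eqref{key} from the equality $\eps=\E{m(L)}$ and divide by $\theta$:
\[
\mathbb{E}\Bigl\{(\eps-m(L))\frac{1-\e^{-\theta L}}{\theta}\Bigr\}=u(\theta)\E{\e^{-\theta L}}+\frac{R(\theta)}{\theta},\qquad 0\le\frac{R(\theta)}{\theta}\le\E{D^2}.
\]
Fix $\rho$ and let $\theta\downarrow0$. We have $(1-\e^{-\theta L})/\theta\uparrow L$, and $\eps-m(i)\ge\eps/2$ for all but finitely many $i$. So the left side tends to $\E{(\eps-m(L))L}$ by monotone convergence. The right side stays bounded, which shows that $\E{L}<\infty$. Its limit is $\upsilon+o(1)+O(\E{D^2})$ as $\rho\uparrow1$.
\end{proof}

\section{Heavy-traffic results}\label{HT}

We use two conditions that exclude rare, very long vacations:
\begin{itemize}
\item[(B)] $\E{D\min(1,\eps D)}=o(\eps)$;
\item[(C)] $\E{D^2}=O(\eps)$.
\end{itemize}
Clearly (C) implies (B). The first theorem gives the exponential regime when $c=0$ and the gamma regime when $c>0$.

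\begin{theorem}\label{gamma}
Assume {\rm(A)} with $\alpha=1$, and {\rm(B)}. Then $\eps L\cond\Gamma(1+c/\upsilon,1/\upsilon)$. Under {\rm(C)} also $\eps\E{L}\to\upsilon+c$.
\end{theorem}

\begin{proof}
For $s\ge0$ put
\[
\Phi(s)=\E{\e^{-s\eps L}},\qquad H(s)=\eps^{-1}\E{m(L)\e^{-s\eps L}}.
\]
All error terms below are uniform for bounded $s$. By Lemma~\ref{conseq}(i) and (ii), $H(0)=1$ and
\begin{equation}\label{H1}
H'(s)=-\E{L\,m(L)\e^{-s\eps L}}=-c\,\Phi(s)+o(1).
\end{equation}
Taking $\theta=s\eps$ in \eqref{key} and dividing by $\eps$ gives
\begin{equation}\label{H2}
H(s)=(1+\upsilon s)\Phi(s)+R(s\eps)/\eps+o(1).
\end{equation}
By (B), $R(s\eps)\le\max(1,s)\E{D\min(1,\eps D)}=o(\eps)$. Therefore
\[
\frac{d}{ds}\Bigl[(1+\upsilon s)^{c/\upsilon}H(s)\Bigr]=(1+\upsilon s)^{c/\upsilon}\Bigl(H'(s)+\frac{c\,H(s)}{1+\upsilon s}\Bigr)=o(1).
\]
Integrating from $0$ yields $H(s)\to(1+\upsilon s)^{-c/\upsilon}$, and then \eqref{H2} yields $\Phi(s)\to(1+\upsilon s)^{-1-c/\upsilon}$. The continuity theorem for Laplace transforms gives the limit law. The limit of the mean follows from Lemma~\ref{conseq}(ii) and (iii).
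\end{proof}

When $m$ decays more slowly, the queue length concentrates at the level $\ell$ where $c\,\ell^{-\alpha}=\eps$, that is, where the drift is close to zero.

\begin{theorem}\label{degenerate}
Assume {\rm(A)} with $\alpha<1$ and $c>0$, and {\rm(C)}. Put $\ell=(c/\eps)^{1/\alpha}$. Then $L/\ell\cond1$ and $\E{L}/\ell\to1$.
\end{theorem}

\begin{proof}
Put $Y=L/\ell$ and $w=L^\alpha m(L)/c$. By Lemma~\ref{conseq}(ii), $\E{|w-1|^p}\to0$ for every $p>0$. We have $L\,m(L)=\eps\ell\,wY^{1-\alpha}$ and $\eps\ell\to\infty$. So Lemma~\ref{conseq}(iii) and H\"older's inequality give
\[
\E{Y}=\E{wY^{1-\alpha}}+o(1)\le\E{w^{1/\alpha}}^{\alpha}\,\E{Y}^{1-\alpha}+o(1).
\]
As $\E{Y}$ is finite and $\E{w^{1/\alpha}}\to1$, it follows that $\limsup\E{Y}\le1$. Hence the laws of $Y$ are tight, and the limit $Y^*$ along any weakly convergent subsequence has $\E{Y^*}\le1$.

For $t>0$ we have $w(Y+t)^{-\alpha}\le m(L)/\eps$, so $\E{w(Y+t)^{-\alpha}}\le1$ by Lemma~\ref{conseq}(i). Pass to the limit along the subsequence and then let $t\downarrow0$. With Jensen's inequality, this gives
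\[
1\ge\E{(Y^*)^{-\alpha}}\ge\E{Y^*}^{-\alpha}\ge1 .
\]
Equality holds throughout, and $y^{-\alpha}$ is strictly convex, so $Y^*=1$. Thus $Y\cond1$, and $\liminf\E{Y}\ge1$ by Fatou's lemma.
\end{proof}

It remains to check the hypotheses for the three vacation disciplines.

\begin{theorem}[Trichotomy]\label{tri}
Let $\nu>0$. The conditions on $\psi$ and $f$ below refer to $i\to\infty$.
\begin{itemize}
\item[\rm(i)] In Scenarios~\ref{s1} and~\ref{s3} with $i\psi(i)\to0$, and in Scenario~\ref{s2} with $f(i)/i\to\infty$,
\[
(1-\rho)L\cond\mathrm{Exp}(1/\upsilon).
\]
\item[\rm(ii)] In Scenarios~\ref{s1} and~\ref{s3} with $\psi(i)\sim1/i$, and in Scenario~\ref{s2} with $f(i)\sim\nu i$,
\[
(1-\rho)L\cond\Gamma(1+c/\upsilon,1/\upsilon).
\]
\item[\rm(iii)] Let $0<\alpha<1$. In Scenario~\ref{s1} with $\psi(i)\sim i^{-\alpha}$, and in Scenario~\ref{s2} with $f(i)\sim\nu i^\alpha$,
\[
L/\E{L}\cond1\qquad\text{and}\qquad(1-\rho)^{1/\alpha}\E{L}\to c^{1/\alpha}.
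\]
\end{itemize}
In {\rm(ii)} and {\rm(iii)}, $c=x^*$ in Scenarios~\ref{s1} and~\ref{s3}, and $c=1/(\nu\E{B})$ in Scenario~\ref{s2}.
\end{theorem}

\begin{proof}
In Scenarios~\ref{s1} and~\ref{s2} there is a constant $C$, independent of $i$ and $\rho$, such that
\begin{equation}\label{second}
\E{X_i^2}\le C\,\E{X_i}.
\end{equation}
In Scenario~\ref{s1} the ratio of the two moments equals $1+\lambda\E{V^2}/\E{V}$ for every $i\ge0$. In Scenario~\ref{s2}, \eqref{tail} gives $\pr{X_i\ge k}\le q^{k-1}\pr{X_i\ge1}$ with $q=1/(1+f(1)\E{B})<1$. So we may take $C=\sum_{k\ge1}(2k-1)q^{k-1}$. By \eqref{second}, $m(i)\le\E{X_i}\le C$. In Scenario~\ref{s3}, $m$ is bounded because the two means converge.

In Scenarios~\ref{s1} and~\ref{s3} we have $m(i)=\psi(i)(x^*+o(1))$, uniformly in $i\ge1$. In Scenario~\ref{s2}, \eqref{tail} gives
\[
\frac{\lambda}{\lambda+f(i)}\le m(i)\le\frac{\lambda}{f(i)},\qquad i\ge1,
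\]
so that $f(i)m(i)\to1/\E{B}$ as $i\to\infty$ and $\rho\uparrow1$ jointly. Hence (A) holds with $\alpha=1$ and $c=0$ in case (i), with $\alpha=1$ and the stated $c$ in case (ii), and with the stated $\alpha$ and $c$ in case (iii).

Finally, condition on $L$ and use $\E{D}=\eps$. Then \eqref{second} gives (C), and \eqref{res} gives (B). Theorems~\ref{gamma} and~\ref{degenerate} now apply.
\end{proof}

Part (i) contains Theorems 5.1 and 5.2 of \cite{BBBL}. There $\psi(i)\le a^i$ with $a<1$, or $f$ is increasing and convex with $f^{-1}(i)/i\to0$, which implies $f(i)/i\to\infty$. Part (ii) gives Theorem 5.3 of \cite{BBBL} on taking $\psi(i)=1/(i+1)$ or $f(i)=\nu i$. Part (iii) gives Theorem 5.4 on taking $\psi(i)=(i+1)^{-\alpha}$ or $f(i)=\nu i^\alpha$.

We close with the stationary sojourn time $S$ under first-come first-served. Later arrivals can influence the vacations that a customer waits through. We therefore use the law of large numbers in place of the distributional form of Little's law.

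\begin{corollary}\label{delay}
Theorems~\ref{gamma}, \ref{degenerate} and~\ref{tri} remain true with $\lambda S$ in place of $L$. If $\E{L}<\infty$, then $S/\E{S}$ converges in distribution if and only if $L/\E{L}$ does, and the limits agree.
\end{corollary}

\begin{proof}
Let $N(\lambda t)$ count the arrivals in the $t$ time units after a tagged customer arrives, so that $N$ is a Poisson process of unit rate. The customer leaves $N(\lambda S)$ customers behind, and this number has the law of $L$. For all $T$ and $k$,
\[
\pr{\lambda S\le T}\le\pr{L\le k}+\pr{N(T)>k}.
\]
So $\lambda S\to\infty$ in probability, by Lemma~\ref{conseq}(ii). Since $N(t)/t\to1$ almost surely, $N(\lambda S)/(\lambda S)\to1$ in probability, whatever the dependence between $N$ and $S$. Slutsky's theorem and Little's law $\E{L}=\lambda\E{S}$ complete the proof.
\end{proof}

\section{Conclusions}\label{concl}

The three regimes correspond to the cases in which $i\,m(i)$ tends to zero, tends to a positive constant, or grows like a power of $i$. In the first two, the limit of $i\,m(i)$, divided by $\upsilon$, is added to the shape parameter of the M/G/1 limit. In the third, the queue length settles where the vacations use up the spare capacity $1-\rho$. All of this follows from identity \eqref{key}. The proof uses only the asymptotic behavior of $\psi$ and $f$, so their exact form and their convexity play no role in the trichotomy.

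\begin{thebibliography}{99}

\bibitem{BFK} A.A. Borovkov, G. Fayolle and D.A. Korshunov. Transient phenomena for Markov chains and applications. \emph{Adv. Appl. Probab.} 24 (1992), 322--342.

\bibitem{BBBL} N. Bouman, S.C. Borst, O.J. Boxma and J.S.H. van Leeuwaarden. Queues with random back-offs. \emph{Queueing Syst.} 77 (2014), 33--74. Numbered statements refer to arXiv:1302.3144.

\bibitem{CBMSW} E. Castiel, S. Borst, L. Miclo, F. Simatos and P. Whiting. Induced idleness leads to deterministic heavy traffic limits for queue-based random-access algorithms. \emph{Ann. Appl. Probab.} 31 (2021), 941--971.

\bibitem{HM} C.M. Harris and W.G. Marchal. State dependence in M/G/1 server-vacation models. \emph{Oper. Res.} 36 (1988), 560--565.

\bibitem{HLM} D. Hurtado-Lange and S.T. Maguluri. Transform methods for heavy-traffic analysis. \emph{Stoch. Syst.} 10 (2020), 275--309.

\bibitem{King} J.F.C. Kingman. Some inequalities for the queue GI/G/1. \emph{Biometrika} 49 (1962), 315--324.

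\bibitem{KMS} M. Kobayashi, M. Miyazawa and Y. Sakuma. Heavy-traffic limit of stationary distributions of a state-dependent queue. arXiv:2604.08887 (2026).

\bibitem{Kor} D.A. Korshunov. Transient phenomena for real-valued Markov chains. \emph{Theory Probab. Appl.} 38 (1993), 149--152.

\bibitem{Pakes} A.G. Pakes. Some conditions for ergodicity and recurrence of Markov chains. \emph{Oper. Res.} 17 (1969), 1058--1061.

\bibitem{VJHM} S.M. Varma, P. Jhunjhunwala, D. Hurtado-Lange and S.T. Maguluri. Transform method for stochastic processing and matching networks. arXiv:2607.22618 (2026).

\bibitem{Wolff} R.W. Wolff. Poisson arrivals see time averages. \emph{Oper. Res.} 30 (1982), 223--231.

\end{thebibliography}

\appendix
\section{Necessity of the integrability condition}\label{app}

Write $G_W(r,\rho)=\E{r^W}$. Scenario~3 of \cite{BBBL} requires the means of the $X_i$ to converge. In place of \eqref{res}, it asks that
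\begin{equation}\label{orig}
\frac{\partial}{\partial\rho}G_{X_i}(r,\rho)\Big|_{r=\e^{-\eps s}}\to0\qquad\text{for all }i\ge0\text{ and }s\ge0 .
\end{equation}
When l'H\^opital's rule is applied in the proof of \cite[Theorem 5.1]{BBBL}, the other partial derivative, $\partial G_W/\partial r$ at $r=\e^{-\eps s}$, is replaced by $\E{W}$ for $W=X$ and $W=X_0$. The error is $\E{W(1-\e^{-\eps s(W-1)})}$. For $s>0$, this is $o(\E{W})$ precisely when \eqref{res} holds.

Convergence of the means already gives (A) with $\alpha=1$ when $\psi(i)=a^i$ or $\psi(i)=1/(i+1)$. The next result therefore shows that Theorem~\ref{gamma} includes every instance of \cite[Scenario~3]{BBBL} in which the asserted limit holds.

\begin{proposition}\label{nec}
Assume {\rm(A)} with $\alpha=1$. If $\eps L\cond\Gamma(1+c/\upsilon,1/\upsilon)$, then {\rm(B)} holds.
\end{proposition}

\begin{proof}
Equations \eqref{H1} and \eqref{H2} were obtained without (B). By assumption $\Phi(s)\to(1+\upsilon s)^{-1-c/\upsilon}$, so integrating \eqref{H1} gives $H(s)\to(1+\upsilon s)^{-c/\upsilon}$. Then \eqref{H2} shows that $R(s\eps)=o(\eps)$ for each $s>0$.

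We have $x-1+\e^{-x}\ge\frac13x\min(1,x)$ for $x\ge0$. For $0<s\le1$, \eqref{R} thus gives $R(s\eps)\ge\frac s3\E{\e^{-s\eps L}D\min(1,\eps D)}$. Since $\E{D(1-\e^{-s\eps L})}=\eps(1-H(s))$, we obtain
\[
\frac{\E{D\min(1,\eps D)}}{\eps}\le\frac{3R(s\eps)}{s\eps}+1-H(s)\to1-(1+\upsilon s)^{-c/\upsilon}.
\]
Now let $s\downarrow0$.
\end{proof}

Condition \eqref{orig} and convergence of the means do not imply (B).

\begin{example}
In every vacation, let the server wait for $X=1+IP$ arrivals. Here $I$ is Bernoulli with mean $\eps^2$, and $P$ is an independent Poisson variable with mean $\eps^{-2}$. Then $X\ge1$, $\E{X}=2$ and $\E{X^2}<\infty$. With $y=(1-r)/\eps^2$ and $r\in[0,1]$,
\[
G_X(r,\rho)=r(1-\eps^2+\eps^2\e^{-y}),\qquad\frac{\partial G_X}{\partial\rho}=2\eps r\bigl(1-(1+y)\e^{-y}\bigr)\in[0,2\eps].
\]
So all the listed conditions of \cite[Scenario~3]{BBBL} hold. However,
\[
\E{X\min(1,\eps X)}\ge\eps^2\E{P\,\mathbf 1_{\{P\ge1/\eps\}}}\ge1-\eps .
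\]
For $\psi(i)=a^i$ or $\psi(i)=1/(i+1)$, Lemma~\ref{conseq}(i) gives $\E{\psi(L)}=\eps/2$. Hence $\E{D\min(1,\eps D)}\ge(1-\eps)\eps/2$, and (B) fails. By Proposition~\ref{nec}, the asserted exponential and gamma limits fail as well.
\end{example}

\end{document}
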